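# A short proof of the existence of continuous eigenfunctions for Dyson models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johansson, Öberg and Pollicott proved that the transfer operator of a ferromagnetic pair potential with square summable variations has a unique positive continuous eigenfunction whenever $\beta<\beta_c$. We give a one-page proof. By Griffiths' inequalities, the normalised iterates of the operator converge uniformly as soon as they are bounded at the all-plus configuration. By the GHS inequality, their value there is bounded in terms of the susceptibility. The same argument yields the integrability criterion of those authors and shows that their threshold $\alpha>3/2$ is sharp.

## 1. Introduction

Let $X=\{-1,1\}^{\mathbb N}$, where $\mathbb N=\{0,1,\dots\}$, and let $T$ be the left shift. Fix a summable sequence $J(k)\ge0$, $k\ge1$, and $\beta\ge0$. Put
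$$
J_k=\beta J(k),\qquad r_i=\sum_{k>i}J_k,\qquad \phi(x)=x_0\sum_{k\ge1}J_kx_k .
$$
The variation of $\phi$ over sequences that agree at $0,\dots,i$ is $2r_i$. So $\phi$ has square summable variations exactly when $\sum_i r_i^2<\infty$. The transfer operator on $C(X)$ is
$$
\mathcal Lf(x)=\sum_{a=\pm1}e^{\phi(ax)}f(ax),
$$
and $\lambda$ denotes its spectral radius. Let $\beta_c\in(0,\infty]$ be the critical inverse temperature of the Ising model on $\mathbb Z$ with couplings $J(|i-j|)$.

The main result of Johansson, Öberg and Pollicott is the following.

**Theorem A** ([JOP, Theorem 2]). *If $\sum_i r_i^2<\infty$ and $\beta<\beta_c$, there is a strictly positive $h\in C(X)$ with $\mathcal Lh=\lambda h$. Up to scalar multiples, $h$ is the only continuous eigenfunction for $\lambda$, and the only nonnegative continuous eigenfunction for any eigenvalue.*

For the Dyson model $J(k)=k^{-\alpha}$, this covers all $\alpha>3/2$ and all $\beta<\beta_c$. In [JOP] it is deduced from a criterion, which we also prove.

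**Theorem B** ([JOP, Theorem 1]). *Let $\nu$ be any probability measure with $\mathcal L^*\nu=\lambda\nu$. If $r(x)=\sum_i r_ix_i$ satisfies $\int e^{r}\,d\nu<\infty$, then the conclusion of Theorem A holds.*

The statement presupposes that the series defines a real random variable. We require only that it converge in $\nu$-probability.

### Previous proofs

The case of summable variations is classical [W]. Beyond it, I know of three arguments.

* The proof in [JOP] uses the random-cluster representation. It cuts the two-sided random graph at the origin, factorises its law, and proves uniform convergence of the likelihood ratios between the two-sided and one-sided Gibbs measures. The required integrability comes from a cluster-by-cluster exploration and Hutchcroft's exponential bound on subcritical cluster sizes [H].
* Van Enter, Fernández, Makhmudov and Verbitskiy [EFMV] restore the bonds across the origin one at a time. They control the densities of the resulting infinite-volume Gibbs measures by Gaussian concentration. This treats more general interactions, but only under Dobrushin's condition.
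* Makhmudov [M, Theorem A(iii)] extends that method to all $\beta<\beta_c$. He derives the concentration from finite susceptibility, the Herbst argument, and the log-Sobolev inequality of Bauerschmidt and Dagallier [BD]. The last of these rests on the Ding–Song–Sun inequality.

### What is new

The proofs are new. They rest on the observation that the functions $h_n=\mathcal L^n1/Z_n$, where $Z_n$ is the free partition function of $n$ spins, satisfy
$$
\|h_n-h_m\|_\infty=h_n(x^+)-h_m(x^+)\qquad(m\le n),\qquad x^+=(1,1,\dots).
$$
The problem thus reduces to bounding one increasing sequence of numbers.

Section 3 is the whole proof of Theorem A, and it works with finitely many spins. It uses no random clusters, Radon–Nikodym derivatives, eigenmeasures, log-Sobolev inequalities or equicontinuity estimates. The hypothesis $\beta<\beta_c$ enters only through finiteness of the susceptibility. Both earlier proofs for the full range need at least this much: [M] cites the same fact, and the result of [H] cited in [JOP] is stronger, since the susceptibility is the mean cluster size.

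Sections 4 and 5 are not needed for Theorem A. Section 4 proves Theorem B. Section 5 shows that square summability is necessary when $J$ is nonincreasing, which confirms the expectation in [JOP] that $\alpha>3/2$ is sharp.

Some of the ideas are old. The use of Griffiths' inequalities to make generating functions converge is standard in constructive field theory [GJ, Chapter 11]. The Gaussian bound in Step 3 below goes back to Newman [N]. Formula (2) is a finite-volume form of the involution-kernel representation, which Cioletti and Lopes [CL] used to define a Dyson eigenfunction on a dense subset of $X$.

## 2. Three classical facts

An Ising measure on a finite set $V$, with couplings $K_{ij}$ and fields $g_i$, gives $\sigma\in\{-1,1\}^V$ the probability
$$
Z^{-1}\exp\Big(\sum_{i<j}K_{ij}\sigma_i\sigma_j+\sum_i g_i\sigma_i\Big).
$$
Write $\langle\cdot\rangle_{K,g}$ for its expectation, and $\sigma_A=\prod_{i\in A}\sigma_i$.

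**(G) Griffiths' inequalities, in Ginibre's form** [Gr, Gi]. *If $|K'_{ij}|\le K_{ij}$ and $|g'_i|\le g_i$ for all $i,j$, then $\langle\sigma_A\rangle_{K',g'}\le\langle\sigma_A\rangle_{K,g}$ for every $A\subseteq V$. In particular, $\langle\sigma_A\rangle_{K,g}\ge0$.*

**(GHS) The Griffiths–Hurst–Sherman inequality** [GHS]. *If all couplings and fields are nonnegative, then $\partial^3\log Z/\partial g_i\partial g_j\partial g_k\le0$ for all $i,j,k\in V$, not necessarily distinct.*

**(S) Finite susceptibility** ([ABF]; [DT, Theorem 2.1]). *For $\beta<\beta_c$, the plus state of the Ising model on $\mathbb Z$ with couplings $J_{|i-j|}$ satisfies $\chi:=\sum_{j\in\mathbb Z}\langle\sigma_0\sigma_j\rangle^+<\infty$.*

## 3. Proof of Theorem A

For $\sigma=(\sigma_0,\dots,\sigma_{n-1})\in\{-1,1\}^n$, put
$$
H_n(\sigma)=\sum_{0\le i<j<n}J_{j-i}\sigma_i\sigma_j,\qquad R_n(\sigma)=\sum_{i<n}r_i\sigma_i .
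$$
Let $Z_n=\sum_\sigma e^{H_n(\sigma)}$, and let $\langle\cdot\rangle_n$ be expectation with respect to $e^{H_n}/Z_n$. The functions
$$
b_i(x)=\sum_{j\ge0}J_{i+j+1}\,x_j
$$
are continuous and satisfy $|b_i(x)|\le r_i=b_i(x^+)$.

Write a point of $T^{-n}x$ as $y=\sigma_{n-1}\cdots\sigma_1\sigma_0x$. By the definition of $\phi$,
$$
\sum_{k<n}\phi(T^ky)=H_n(\sigma)+\sum_{i<n}b_i(x)\sigma_i. \tag{1}
$$
Hence
$$
h_n(x):=\frac{\mathcal L^n1(x)}{Z_n}=\Big\langle \exp\sum_{i<n}b_i(x)\sigma_i\Big\rangle_n . \tag{2}
$$
Since $\langle\sigma_i\rangle_n=0$, Jensen's inequality gives $h_n\ge1$. Set
$$
M_n=h_n(x^+)=\langle e^{R_n}\rangle_n,\qquad M=\sup_nM_n .
$$
Steps 1 and 2 hold for all $J$ and $\beta$.

**Step 1. If $M<\infty$, there is a strictly positive continuous eigenfunction.**

Let $m\le n$, and expand
$$
\Big\langle \exp\sum_{i<n}t_i\sigma_i\Big\rangle_n-\Big\langle \exp\sum_{i<m}t_i\sigma_i\Big\rangle_m
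$$
as a power series in $t_0,\dots,t_{n-1}$. Up to a positive factor, the coefficient of a monomial has the form $\langle\sigma_A\rangle_n-\langle\sigma_A\rangle_m$ if the monomial involves only $t_0,\dots,t_{m-1}$, and $\langle\sigma_A\rangle_n$ otherwise. Both are nonnegative by (G), because $\langle\cdot\rangle_m$ arises from $\langle\cdot\rangle_n$ by switching off couplings.

On the box $|t_i|\le r_i$, the modulus of the series is therefore at most its value at $t_i=r_i$. Taking $t_i=b_i(x)$ gives
$$
|h_n(x)-h_m(x)|\le M_n-M_m\qquad\text{for all }x\in X. \tag{3}
$$
So $M_n$ is nondecreasing, and if $M<\infty$ then $h_n$ converges uniformly to a continuous function $h\ge1$. By definition,
$$
\mathcal Lh_n=\frac{Z_{n+1}}{Z_n}\,h_{n+1}.
$$
Evaluating at one point shows that $Z_{n+1}/Z_n$ converges to some $\kappa$. Hence $\mathcal Lh=\kappa h$.

**Step 2. Its eigenvalue is $\lambda$, and it is unique.**

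This step is standard. Let $f\ge0$ be continuous and not identically zero, with $\mathcal Lf=\kappa f$ for some $\kappa$. If $f(x)=0$, then $\mathcal L^nf(x)=0$ for all $n$. Then $f$ vanishes on the dense set $\bigcup_nT^{-n}x$, which is impossible. So $C=\max f/\min f$ is finite, and applying $\mathcal L^n$ to $f/\max f\le1\le f/\min f$ gives
$$
C^{-1}\kappa^n\le\mathcal L^n1\le C\kappa^n. \tag{4}
$$
As $\|\mathcal L^n\|=\|\mathcal L^n1\|_\infty$, we get $\kappa=\lambda$. In particular $\mathcal Lh=\lambda h$.

Now let $u$ be any continuous solution of $\mathcal Lu=\lambda u$, which we may take to be real. Then $u-\min(u/h)\,h$ is a nonnegative solution with a zero, so it vanishes identically.

**Step 3. If $\sum_i r_i^2<\infty$ and $\beta<\beta_c$, then $M<\infty$.**

Let $F(t)=\log\langle e^{tR_n}\rangle_n$. Then $F(0)=F'(0)=0$. Since every $r_i\ge0$, (GHS) gives $F'''(t)\le0$ for $t\ge0$. By Taylor's formula,
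$$
\log M_n=F(1)\le\frac12F''(0)=\frac12\sum_{i,j<n}r_ir_j\langle\sigma_i\sigma_j\rangle_n\le\frac\chi2\sum_{i\ge0}r_i^2 .
$$
The last inequality uses $r_ir_j\le(r_i^2+r_j^2)/2$, the bound $0\le\langle\sigma_i\sigma_j\rangle_n\le\langle\sigma_i\sigma_j\rangle^+$ from (G), and translation invariance of the plus state. The right side is finite by (S). This proves Theorem A. ∎

The proof also gives the explicit bounds $1\le h\le\exp(\frac\chi2\sum_i r_i^2)$ and the exact error $\|h-h_n\|_\infty=M-M_n$.

## 4. Proof of Theorem B

Let $I=\int e^r\,d\nu\in(0,\infty)$. By Steps 1 and 2, it suffices to prove $M\le I$. We do not assume that $\nu$ is unique or symmetric. The idea is that the probability measure $\rho=e^r\nu/I$ is a limit of Ising measures with plus boundary conditions.

Choose a subsequence along which $R_m(x)=\sum_{i<m}r_ix_i$ converges $\nu$-almost surely. Let $D$ be the set where this subsequence has a finite limit, and take $r$ to be that limit on $D$. For every $x\in X$ and $a=\pm1$,
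$$
R_m(ax)-R_m(x)\longrightarrow ar_0-b_0(x).
$$
So $ax\in D$ if and only if $x\in D$. Since $\phi(1x)=b_0(x)$, we also get
$$
\phi(1x)+r(1x)=r_0+r(x)\qquad(x\in D). \tag{5}
$$
The eigenmeasure equation gives, for all Borel $f\ge0$,
$$
\int f\,d\rho=\frac1{I\lambda^n}\int_D\mathcal L^n(fe^r)\,d\nu. \tag{6}
$$
Let $E_k$ be the event that the first $k$ spins equal $1$. By (5) and (6),
$$
\rho(E_k)=p^k,\qquad\text{where }p=e^{r_0}/\lambda .
$$

**Comparison with plus boundary conditions.** For $\sigma x=\sigma_0\cdots\sigma_{n-1}x$ with $x\in D$, the difference $r(\sigma x)-R_n(\sigma)$ does not depend on $\sigma$. By (1) and (6), the law of the first $n$ spins under $\rho$ is therefore a mixture, over $x$, of the Ising measures on $[0,n)$ with couplings $J_{|i-j|}$ and fields $r_i+b_{n-1-i}(x)$.

Let $\pi_n$ be the measure of this form with $x=x^+$, whose fields are $r_i+r_{n-1-i}$. By (G),
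$$
\rho(\sigma_A)\le\pi_n(\sigma_A)\qquad\text{for all }A\subseteq[0,n). \tag{7}
$$
The fields in the mixture differ from those of $\pi_n$ by at most $2\sum_{i<n}r_i=o(n)$ in $\ell^1$ norm. Hence
$$
q_n:=\pi_n(E_n)\le e^{o(n)}\rho(E_n)=e^{o(n)}p^n. \tag{8}
$$

**Convergence to $\rho$.** Fix $k\ge1$ and let $n>k$. Conditioned on $E_k$, the last $n-k$ spins under $\pi_n$ have law $\pi_{n-k}$, because $r_{k+i}+J_{i+1}+\dots+J_{i+k}=r_i$. Thus $q_n=\pi_n(E_k)\,q_{n-k}$, and (8) forces
$$
\liminf_{n\to\infty}\pi_n(E_k)\le p^k=\rho(E_k).
$$
On the other hand, expanding $\prod_{i<k}(1+\sigma_i)$ gives
$$
2^k\big(\pi_n(E_k)-\rho(E_k)\big)=\sum_{A\subseteq[0,k)}\big(\pi_n(\sigma_A)-\rho(\sigma_A)\big).
$$
Every term on the right is nonnegative by (7), so all of them tend to zero along some subsequence of $n$. Along it, $\pi_n(f)\to\rho(f)$ for every function $f$ of the first $k$ spins.

**Conclusion.** Let $\pi_n'$ be $\pi_n$ with the field lowered by $r_i$ at each site $i<k$. Its fields are still nonnegative. The function $e^{R_k}=\prod_{i<k}(\cosh r_i+\sigma_i\sinh r_i)$ is a nonnegative combination of the $\sigma_A$, so (G) gives
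$$
\frac1{\pi_n(e^{-R_k})}=\pi_n'(e^{R_k})\ge\langle e^{R_k}\rangle_k=M_k .
$$
Hence $\rho(e^{-R_k})\le1/M_k$ for every $k$. Fatou's lemma, along the subsequence defining $r$, now gives
$$
\frac1I=\rho(e^{-r})\le\lim_{k\to\infty}\frac1{M_k}.
$$
Thus $M\le I$. ∎

## 5. Square summability is sharp

**Proposition C.** *Suppose $J$ is nonincreasing and $\mathcal L$ has a nonnegative continuous eigenfunction. Then $M<\infty$ and $\sum_i r_i^2<\infty$.*

*Proof.* Let $z_j=(-1)^j$. The alternating series bound gives $|b_i(z)|\le J_{i+1}$, so $h_n(z)\le e^{r_0}$ by (2). Using (G) for the first inequality and (4) for the second,
$$
\prod_{i<n}\cosh r_i\le M_n=h_n(x^+)\le C^2h_n(z)\le C^2e^{r_0}.
$$
So $M<\infty$ and $\prod_i\cosh r_i<\infty$. The latter is equivalent to $\sum_i r_i^2<\infty$. ∎

For $J(k)=k^{-\alpha}$ and $0<\beta<\beta_c$, a positive continuous eigenfunction therefore exists if and only if $\alpha>3/2$. For $1<\alpha\le3/2$ there is none at any $\beta>0$.
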